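\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
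\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Second Representation Theorem]{The Second Representation Theorem for Indefinite Forms without Domain Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second representation theorem is extended to all closed sign-indefinite forms, with no assumption on the form domain. The general formula contains a boundary term, which is described by two deficiency indices. Every pair of indices occurs for every boundedly invertible self-adjoint operator that is not semibounded. Under a resolvent condition, optimal as a growth condition and satisfied by all saddle point forms, the boundary term vanishes and the form is a principal value spectral integral on its whole domain. The boundary term also vanishes for generic forms, whereas the non-semibounded forms covered by the classical theorem make up a meagre set.
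\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spectral representation of the symmetric forms
\begin{equation}\label{form}
\fb[x,y]=\langle A^{1/2}x,HA^{1/2}y\rangle,\quad x,y\in\Dom[\fb]=\Dom(A^{1/2}),
\end{equation}
in a complex Hilbert space $\fH$. Here $A$ and $H$ are self-adjoint, $A$ is uniformly positive, and $H$ and $H^{-1}$ are bounded. By the First Representation Theorem, the operator $B=A^{1/2}HA^{1/2}$ is self-adjoint and
\begin{equation}\label{first}
\fb[x,y]=\langle x,By\rangle,\quad x\in\Dom[\fb],\quad y\in\Dom(B).
\end{equation}
The Second Representation Theorem, in the version of Grubi\v{s}i\'c, Kostrykin, Makarov, and Veseli\'c \cite[Theorem 2.10]{GKMV}, states that
\begin{equation}\label{second}
\fb[x,y]=\langle |B|^{1/2}x,\sign(B)|B|^{1/2}y\rangle
\end{equation}
on $\Dom[\fb]$, provided that the domain stability condition
\begin{equation}\label{stab}
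\Dom(|B|^{1/2})=\Dom(A^{1/2})
\end{equation}
holds. This condition is automatic for semibounded $B$, but it fails in general \cite[Lemma 3.6 and Example 2.11]{GKMV}.

We remove the hypothesis \eqref{stab}. Both sides of \eqref{second} are always defined on
\[
\cD=\Dom(A^{1/2})\cap\Dom(|B|^{1/2}),
\]
which is a Hilbert space with a natural inner product $(\cdot,\cdot)$. Our main results are the following (Theorems \ref{thm:main}, \ref{thm:indices}, \ref{thm:pv}, and \ref{thm:generic}).

\medskip

{\it
\begin{itemize}
\item[(i)] For every form \eqref{form} and all $x,y\in\cD$,
\[
\fb[x,y]=\langle |B|^{1/2}x,\sign(B)|B|^{1/2}y\rangle+(x_+,y_+)-(x_-,y_-).
\]
Here $x_\pm$ are the components of $x$ in two explicit subspaces $\cN_\pm$, whose sum is the orthogonal complement of $\Dom(B)$ in $\cD$.

\item[(ii)] The last two terms cannot be omitted. If $B$ is not semibounded, then it is associated with forms for which $\dim\cN_+$ and $\dim\cN_-$ take any prescribed values in $\{0,1,\dots,\infty\}$.

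\item[(iii)] If the operators $(H-\ii t_nA^{-1})^{-1}$ are uniformly bounded along some sequence $t_n\to\infty$, then $\cN_\pm=\{0\}$, and the spectral measure $E_B$ of $B$ satisfies
\begin{equation}\label{pv}
\fb[x,y]=\lim_{n\to\infty}\int_{[-t_n,t_n]}\lambda\,d\langle x,E_B(\lambda)y\rangle
\quad\text{for all}\quad x,y\in\Dom[\fb].
\end{equation}

\item[(iv)] Let $\fH$ be separable and fix $A$. Then \eqref{second} holds on $\cD$ for a dense $G_\delta$ set of operators $H$. The set of those $H$ for which \eqref{stab} holds and $B$ is not semibounded is meagre.
\end{itemize}
}

\medskip

The hypothesis of (iii) is strictly weaker than \eqref{stab}. It holds for all off-diagonal form perturbations, with or without a spectral gap (Corollary \ref{cor:saddle}). Boundedness in it cannot be replaced by any rate of growth (Proposition \ref{prop:sharp}). Two further results concern the whole form domain and need no hypothesis. Theorem \ref{thm:normal} gives a normal form of $\fb$, which leads to a description of all forms associated with a given operator. Theorem \ref{thm:measure} shows that \eqref{pv} always holds in measure with respect to a coupling constant.

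Both classical theorems go back to McIntosh \cite{Mc1}, \cite{Mc2}. Fleige, Hassi, and de Snoo \cite{FHS} proved them by Krein space methods. They were extended to forms without a spectral gap by Schmitz \cite{Schmitz} (see also \cite{GKMSV}), and the second theorem was extended to non-symmetric solvable forms by Corso \cite{Corso}. In all these works the second theorem is proved under the assumption \eqref{stab}.

Forms that violate \eqref{stab} have mostly been studied in connection with non-uniqueness. It follows from a theorem of \'Curgus and Langer \cite{CL} that $B$ determines its form if and only if it is semibounded. Explicit families of forms sharing one operator appear in \cite[Proposition 4.2]{GKMV} and in the recent paper of Fleige \cite{Fleige}. The latter is the work closest to (iii): its examples, built on a multiplication operator, are defined by principal value integrals.

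Several of our tools are borrowed. Assertion (i) is modelled on von Neumann's formula for the adjoint of a symmetric operator \cite{AG}. The normal form uses the polar decomposition of unbounded unitary operators between Krein spaces (cf.\ \cite{Gheondea}). Resolvent bounds on the imaginary axis are familiar as necessary conditions for similarity to a self-adjoint operator (see, e.g., \cite{Kostenko}). The second half of (iv) rests on the unboundedness of triangular truncation, as does McIntosh's counterexample \cite{Mc3} to Kato's square root problem.

\section{Representation Theorems}\label{sec:repr}

Inner products are linear in the second argument. We write $E_T$ for the spectral measure of a self-adjoint operator $T$, and $\fb[x]=\fb[x,x]$.

\begin{hypothesis}\label{hyp}
The operators $A$ and $H$ are self-adjoint in $\fH$, $\inf\spec(A)>0$, and both $H$ and $H^{-1}$ are bounded. The form $\fb$ is given by \eqref{form}.
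\end{hypothesis}

We put $G=A^{-1}$ and use the following facts from \cite[Lemma 2.2 and Theorem 2.3]{GKMV}. The operator $B=A^{1/2}HA^{1/2}$ is self-adjoint on its natural domain, $B^{-1}=G^{1/2}H^{-1}G^{1/2}$, equality \eqref{first} holds, and $\Dom(B)$ is a core for $A^{1/2}$.

\subsection{The Second Representation Theorem with a boundary term}

Set
\[
Z=|H|^{1/2}A^{1/2},\qquad \Lambda=|B|^{1/2},\qquad J_H=\sign(H),\qquad J_B=\sign(B).
\]
The operators $Z$ and $\Lambda$ map
\[
\cV=\Dom(A^{1/2})\quad\text{and}\quad\cW=\Dom(|B|^{1/2}),
\]
respectively, bijectively onto $\fH$. We give $\cV$ and $\cW$ the norms $\|Zx\|$ and $\|\Lambda x\|$. The two forms to be compared are
\[
\fb[x,y]=\langle Zx,J_HZy\rangle\ \text{ on }\cV,\qquad
\fs[x,y]=\langle\Lambda x,J_B\Lambda y\rangle\ \text{ on }\cW.
\]
The intersection $\cD=\cV\cap\cW$ is a Hilbert space with the inner product
\[
(x,y)=\langle Zx,Zy\rangle+\langle\Lambda x,\Lambda y\rangle.
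\]
Let $\cD_0$ be the closure of $\Dom(B)$ in $\cD$, and let
\[
\cN_\pm=\{x\in\cD\,|\,J_HA^{1/2}x=\pm A^{1/2}x,\ J_Bx=\mp x\}.
\]
We call $n_\pm=\dim\cN_\pm$ the \emph{deficiency indices} of $\fb$.

The map $\iota x=(Zx,\Lambda x)$ embeds $\cD$ isometrically in $\fH\oplus\fH$. In terms of the self-adjoint involution $\cJ=J_H\oplus(-J_B)$ we have
\begin{equation}\label{diff}
\fb[x,y]-\fs[x,y]=\langle\iota x,\cJ\iota y\rangle,\qquad
\cN_\pm=\{x\in\cD\,|\,\cJ\iota x=\pm\iota x\}.
\end{equation}

\begin{lemma}\label{lem:perp}
Assume Hypothesis \ref{hyp}. Then the orthogonal complement of $\iota\Dom(B)$ in $\fH\oplus\fH$ is $\cJ\iota\cD$.
\end{lemma}

\begin{proof}
Every vector in $\fH\oplus\fH$ can be written uniquely as $(J_HZx,-J_B\Lambda x')$ with $x\in\cV$ and $x'\in\cW$. Its inner product with $\iota y$, $y\in\Dom(B)$, is
\[
\fb[x,y]-\fs[x',y]=\langle x-x',By\rangle.
\]
Since $B$ is onto, this vanishes for all $y$ exactly when $x=x'$.
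\end{proof}

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}. Then $\cD$ is the orthogonal sum
\begin{equation}\label{vN}
\cD=\cD_0\oplus\cN_+\oplus\cN_-.
\end{equation}
If $x_\pm$ and $y_\pm$ are the components of $x,y\in\cD$ in $\cN_\pm$, then
\begin{equation}\label{main}
\fb[x,y]=\langle |B|^{1/2}x,\sign(B)|B|^{1/2}y\rangle+(x_+,y_+)-(x_-,y_-).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:perp}, $\iota(\cD\ominus\cD_0)=\iota\cD\cap\cJ\iota\cD$. This subspace is invariant under $\cJ$ and contains every eigenvector of $\cJ$ that lies in $\iota\cD$. By \eqref{diff} it therefore equals $\iota\cN_+\oplus\iota\cN_-$, which proves \eqref{vN}.

The lemma also shows that $\langle\iota x,\cJ\iota y\rangle=0$ whenever $x$ or $y$ belongs to $\cD_0$. Hence
\[
\langle\iota x,\cJ\iota y\rangle=\langle\iota x_++\iota x_-,\iota y_+-\iota y_-\rangle=(x_+,y_+)-(x_-,y_-).\qedhere
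\]
\end{proof}

Thus $n_+$ and $n_-$ are the numbers of positive and negative squares of $\fb-\fs$ on $\cD$. In particular, they depend only on $\fb$, and not on the choice of $A$ and $H$.

\begin{corollary}\label{cor:equiv}
Under Hypothesis \ref{hyp} the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{second} holds for all $x,y\in\cD$;
\item[(ii)] $n_+=n_-=0$;
\item[(iii)] $\Dom(B)$ is dense in $\cD$;
\item[(iv)] $\pm\fb[x]\ge0$ for all $x\in\cD$ with $J_Bx=\pm x$, for both choices of sign.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives the equivalence of (i), (ii), and (iii). Clearly (i) implies (iv). A non-zero $x\in\cN_\pm$ has $\pm\fb[x]>0$ and $J_Bx=\mp x$, so (iv) implies (ii).
\end{proof}

If \eqref{stab} holds, then $\cD=\cW$ with equivalent norms, and (iii) is satisfied. So Theorem \ref{thm:main} contains \cite[Theorem 2.10]{GKMV}.

\begin{remark}\label{rem:sum}
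If $n_++n_->0$, then no summation of the spectral integral reproduces $\fb$. Indeed, suppose that $\langle x,\varphi_n(B)y\rangle\to\fb[x,y]$ for all $x,y\in\cV$, where the $\varphi_n$ are bounded Borel functions. By \eqref{first}, $B^{-1}\varphi_n(B)y\to y$ weakly in $\cV$. If $J_By=\pm y$, then $y$ belongs to the weak closure, and hence to the norm closure, of the subspace $\Dom(B)\cap\Ker(J_B\mp I)$. On this subspace $\pm\fb\ge0$, so condition (iv) holds.
\end{remark}

\subsection{A normal form on the whole form domain}

Introduce
\begin{equation}\label{hat}
\widehat\fH=\fH\oplus\cN_+\oplus\cN_-,\qquad \widehat J=J_B\oplus I\oplus(-I),
\end{equation}
and put $\widehat x=(\Lambda x,x_+,x_-)$ for $x\in\cD$. Then \eqref{main} reads $\fb[x,y]=\langle\widehat x,\widehat J\widehat y\rangle$. The next theorem extends this formula from $\cD$ to $\Dom[\fb]$.

\begin{theorem}\label{thm:normal}
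Assume Hypothesis \ref{hyp}. There are a unique self-adjoint operator $\Theta$ in $\widehat\fH$ and a unique unitary operator $U:\widehat\fH\to\fH$ such that
\[
\Dom(e^{\Theta})=\{\widehat x\,|\,x\in\cD\}\quad\text{and}\quad Zx=Ue^{\Theta}\widehat x,\quad x\in\cD.
\]
They have the following properties.
\begin{itemize}
\item[(i)] $\widehat J\Theta\widehat J=-\Theta$ and $U\widehat JU^*=J_H$.
\item[(ii)] The map $x\mapsto E_\Theta([-n,n])\widehat x$ extends uniquely to a bounded operator $\Lambda_n:\cV\to\widehat\fH$, and
\[
\fb[x,y]=\lim_{n\to\infty}\langle\Lambda_nx,\widehat J\Lambda_ny\rangle\quad\text{for all}\quad x,y\in\Dom[\fb].
\]
\item[(iii)] Condition \eqref{stab}, the inclusion $\cV\subset\cW$, and the boundedness of $\Theta$ are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
Define $T\widehat x=Zx$ for $x\in\cD$. The operator $T$ is injective. It is closed, since its graph norm is equivalent to the norm of $\cD$. Its range is dense, since $\Dom(B)$ is dense in $\cV$. Its domain contains $\cW\oplus0\oplus0$, the image of $\Dom(B)$, and projects onto $\cN_+\oplus\cN_-$. So the domain is dense too.

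The equation $T^*\xi=\zeta$ means that $\langle\xi,Zy\rangle=\langle\zeta,\widehat y\rangle$ for all $y\in\cD$. Taking $y\in\Dom(B)$ and using Lemma \ref{lem:perp}, we see that $\xi=J_HZx$ for some $x\in\cD$. Conversely, by \eqref{main}, every such $\xi$ satisfies the equation with $\zeta=\widehat J\widehat x$. Therefore
\[
T^*=\widehat JT^{-1}J_H,\qquad (T^*)^{-1}=J_HT\widehat J,\qquad (T^*T)^{-1}=\widehat JT^*T\widehat J.
\]
The operators $U$ and $\Theta$ are determined by the polar decomposition $T=Ue^\Theta$. The last identity gives $\widehat J\Theta\widehat J=-\Theta$. The second one then becomes $Ue^{-\Theta}=J_HU\widehat Je^{-\Theta}$, and (i) follows.

The projection $E_n=E_\Theta([-n,n])$ commutes with $\widehat J$. The extension in (ii) is $\Lambda_n=e^{-\Theta}E_nU^*Z$. By (i),
\[
\langle\Lambda_nx,\widehat J\Lambda_ny\rangle=\langle E_nU^*Zx,\widehat JU^*Zy\rangle\longrightarrow\langle Zx,J_HZy\rangle.
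\]

If $\cV\subset\cW$, then $T$ is onto and $e^{-\Theta}$ is bounded. By (i), $\Theta$ is then bounded. If $\Theta$ is bounded, then $T$ is everywhere defined and onto, so that $\cW=\cD=\cV$.
\end{proof}

In \cite[Example 2.11]{GKMV} one has $n_\pm=0$ and $\Theta=\bigoplus_k\frac12\operatorname{diag}(-\log k,\log k)$. The theorem shows that an unbounded hyperbolic rotation of this kind is present whenever \eqref{stab} fails.

\subsection{Forms without a spectral gap}

The invertibility of $H$ can be relaxed as follows.

\begin{hypothesis}\label{hyp2}
The operators $A$ and $H$ are self-adjoint in $\fH$, $\inf\spec(A)>0$, $H$ is bounded, and $\inf\spec(H^2+A^{-1})>0$. The form $\fb$ is given by \eqref{form}.
\end{hypothesis}

Let $t\ne0$ be real. Taking the imaginary part of $\langle u,(H-\ii tG)u\rangle$ gives
\begin{equation}\label{imag}
|t|\langle u,Gu\rangle\le\|u\|\,\|(H-\ii tG)u\|.
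\end{equation}
Hence a sequence of unit vectors satisfies $(H-\ii tG)u_n\to0$ if and only if $Hu_n\to0$ and $G^{1/2}u_n\to0$. The last condition in Hypothesis \ref{hyp2} thus says that $H-\ii tG$ is bounded below for one, and then for every, real $t\ne0$. This covers the adjoint operator as well, so
\[
R_t=(H-\ii tG)^{-1},\quad t\ne0,
\]
exists as a bounded operator. In other words, $\fb$ is closed in the sense of McIntosh \cite{Mc1}.

The symmetric operator $B=A^{1/2}HA^{1/2}$ satisfies \eqref{first}, and $B-\ii t=A^{1/2}(H-\ii tG)A^{1/2}$ is bijective. Therefore $B$ is self-adjoint and
\begin{equation}\label{res}
(B-\ii t)^{-1}=G^{1/2}R_tG^{1/2}.
\end{equation}

To apply the preceding results we open a gap by a bounded perturbation, a device also used in \cite{Schmitz}. We adopt the convention $\sign(0)=1$.

\begin{proposition}\label{prop:nogap}
Assume Hypothesis \ref{hyp2}. Then the form $\widetilde\fb[x,y]=\fb[x,y]+\langle x,J_By\rangle$ satisfies Hypothesis \ref{hyp}. Formulas \eqref{vN} and \eqref{main} hold for $\fb$ and $B$, with the inner product $(\cdot,\cdot)$ and the subspaces $\cN_\pm$ that belong to $\widetilde\fb$.
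\end{proposition}

\begin{proof}
The form $\widetilde\fb$ corresponds to $A$ and
\[
\widetilde H=H+G^{1/2}J_BG^{1/2}=\bigl(I+G^{1/2}(J_B+\ii)G^{1/2}R_1\bigr)(H-\ii G).
\]
Recall that $I+XY$ is invertible if and only if $I+YX$ is. By \eqref{res}, the first factor is invertible together with
\[
I+(J_B+\ii)(B-\ii)^{-1}=(B+J_B)(B-\ii)^{-1}.
\]
This operator is invertible because $|B+J_B|=|B|+I$. Passing from $\fb$ and $B$ to $\widetilde\fb$ and $B+J_B$ changes none of $\Dom(B)$, $\cD$, and $\fb-\fs$.
\end{proof}

\section{Principal Value Representations}\label{sec:pv}

In this section the form is recovered on its whole domain from the spectral measure of $B$. The starting point is an estimate of the truncation error.

\begin{lemma}\label{lem:error}
Assume Hypothesis \ref{hyp2}. Let $x\in\Dom[\fb]$, $f=HA^{1/2}x$, and $t>0$. Then
\begin{equation}\label{yosida}
\fb[x]-\langle x,B(I+\ii B/t)^{-1}x\rangle=\langle f,R_tf\rangle
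\end{equation}
and
\begin{equation}\label{error}
\Bigl|\fb[x]-\int_{[-t,t]}\lambda\,d\langle x,E_B(\lambda)x\rangle\Bigr|\le\sqrt2\,|\langle f,R_tf\rangle|.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=\ii t$ and
\[
\varphi(\lambda)=\frac{\lambda}{1+\ii\lambda/t}=-z-\frac{z^2}{\lambda-z}
=\frac{t^2\lambda}{t^2+\lambda^2}-\ii\,\frac{t\lambda^2}{t^2+\lambda^2}.
\]
By \eqref{res} and the identity $zG=H-R_t^{-1}$,
\[
G^{1/2}\varphi(B)G^{1/2}=-zG-z^2GR_tG=H-HR_tH.
\]
Evaluating the quadratic forms of both sides at $A^{1/2}x$ gives \eqref{yosida}.

Considering $|\lambda|\le t$ and $|\lambda|>t$ separately, one finds
\[
|\lambda\mathbf{1}_{[-t,t]}(\lambda)-\Re\varphi(\lambda)|\le-\Im\varphi(\lambda).
\]
Since $\fb[x]$ is real, \eqref{yosida} shows that the integral of $-\Im\varphi$ against $d\langle x,E_Bx\rangle$ equals $\Im\langle f,R_tf\rangle$. The left side of \eqref{error} is therefore at most $|\Re\langle f,R_tf\rangle|+\Im\langle f,R_tf\rangle$.
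\end{proof}

\subsection{A resolvent criterion}

\begin{theorem}\label{thm:pv}
Assume Hypothesis \ref{hyp2}, and suppose that $\sup_n\|R_{t_n}\|<\infty$ for a sequence $t_n\to\infty$. Then \eqref{pv} holds. In particular, \eqref{second} holds for all $x,y\in\cD$.
\end{theorem}

\begin{proof}
The identity
\begin{equation}\label{RG}
-\ii tR_tG=I-R_tH
\end{equation}
shows that $R_{t_n}G\to0$. Since $\Ran G$ is dense, $R_{t_n}\to0$ strongly. Now \eqref{pv} follows from \eqref{error} by polarization. For $x,y\in\cD$ the integral converges absolutely, and its value is $\fs[x,y]$.
\end{proof}

\begin{remark}
Assume Hypothesis \ref{hyp}. By \eqref{yosida}, the proof above, and the uniform boundedness principle, $\sup_{t\ge1}\|R_t\|$ is finite if and only if
\[
\fb[x]=\lim_{t\to\infty}\langle x,B(I+\ii B/t)^{-1}x\rangle\quad\text{for all}\quad x\in\Dom[\fb].
\]
Under \eqref{stab} this holds by \eqref{second} and dominated convergence. So \eqref{stab} implies the hypothesis of Theorem \ref{thm:pv}. The converse is false by Remark \ref{rem:off} below. For \eqref{pv} itself the resolvent condition is not necessary: in \cite[Example 2.11]{GKMV} one has $\|R_t\|\ge t$, while $E_B([-t,t])$ commutes with $A$.
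\end{remark}

\subsection{Application to saddle point forms}

\begin{corollary}\label{cor:saddle}
Let $\fb$ be given by \eqref{form}, where $A$ is self-adjoint and uniformly positive and $H$ is self-adjoint and bounded. Suppose that a self-adjoint involution $J$ commutes with $A$ and that
\begin{equation}\label{saddle}
\Re\fb[Jx,x]\ge\alpha\|A^{1/2}x\|^2-\beta\|x\|^2,\quad x\in\Dom[\fb],
\end{equation}
for some $\alpha>0$ and $\beta\ge0$. Then $B$ is self-adjoint,
\[
\fb[x,y]=\lim_{t\to\infty}\int_{[-t,t]}\lambda\,d\langle x,E_B(\lambda)y\rangle\quad\text{for all}\quad x,y\in\Dom[\fb],
\]
and \eqref{second} holds whenever both of its sides are defined.
\end{corollary}

\begin{proof}
Let $t>0$ and $f=(H-\ii tG)u$. The number $\langle Ju,Gu\rangle$ is real. Hence \eqref{saddle} with $x=G^{1/2}u$, together with \eqref{imag}, gives
\[
\alpha\|u\|^2\le\Re\langle Ju,f\rangle+\beta\langle u,Gu\rangle\le(1+\beta/t)\|u\|\,\|f\|.
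\]
Thus Hypothesis \ref{hyp2} holds and $\|R_t\|\le(1+\beta/t)/\alpha$. Theorem \ref{thm:pv} applies to every sequence $t_n\to\infty$.
\end{proof}

The off-diagonal part of $\fb$ does not contribute to $\Re\fb[Jx,x]$. So \eqref{saddle} holds for all forms in \cite[Theorem 2.5]{GKMV}. With $A+I$ in place of the non-negative operator $A$, it also holds for all forms in \cite[Theorems 1 and 2]{Schmitz} and for all saddle point forms in \cite{GKMSV}. For these classes the corollary removes the domain stability condition without putting another assumption in its place.

\subsection{Dependence on a coupling constant}

Under Hypothesis \ref{hyp}, let $\Delta$ be a bounded open interval in the resolvent set of $H$. For $\gamma\in\Delta$ denote by $\fb_\gamma$ and $B_\gamma$ the form and the operator that correspond to $A$ and $H-\gamma$.

\begin{theorem}\label{thm:measure}
Assume Hypothesis \ref{hyp}. Then for all $x,y\in\Dom[\fb]$,
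\[
\int_{[-t,t]}\lambda\,d\langle x,E_{B_\gamma}(\lambda)y\rangle\longrightarrow\fb_\gamma[x,y]\quad\text{as}\quad t\to\infty
\]
in Lebesgue measure with respect to $\gamma\in\Delta$.
\end{theorem}

\begin{proof}
For $g\in\fH$ and $t>0$ put $F_t(\zeta)=\langle g,(H-\zeta-\ii tG)^{-1}g\rangle$. The vector $(H-\gamma)A^{1/2}x$ is an affine function of $\gamma$. By \eqref{error} and polarization, it suffices to show that $F_t\to0$ in measure on $\Delta$ for each fixed $g$. We follow the classical proof of Kolmogorov's weak type inequality.

In the upper half-plane $F_t$ is analytic and $\Im F_t\ge0$, and $F_t$ is continuous up to $\Delta$. Since $\|(H-\ii-\ii tG)^{-1}\|\le1$, the argument in the proof of Theorem \ref{thm:pv} gives $F_t(\ii)\to0$. The function $w_t=F_t/(F_t+\ii)$ is bounded and analytic, and $|w_t|^2\le\Re w_t$. By the Poisson formula,
\[
\frac1\pi\int_\Delta\frac{|w_t(\gamma)|^2}{1+\gamma^2}\,d\gamma\le\Re w_t(\ii)\longrightarrow0.
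\]
Hence $w_t$, and with it $F_t=\ii w_t/(1-w_t)$, tends to zero in measure.
\end{proof}

\section{The Forms Associated with a Given Operator}\label{sec:conv}

In this section $B$ is a given self-adjoint operator with a bounded inverse, and $\Lambda$, $J_B$, $\cW$, and $\fs$ are defined as before.

We construct forms in the following way. Let $J$ be a self-adjoint involution in a Hilbert space $\fK$, and let $S:\fK\to\fH$ be bounded and injective with dense range. Define
\begin{equation}\label{Sform}
\fb[S\xi,S\eta]=\langle\xi,J\eta\rangle,\qquad\Dom[\fb]=\Ran S.
\end{equation}
The polar decomposition gives $S=A^{-1/2}U_0$ with $A=(SS^*)^{-1}$ and $U_0$ unitary. So $\fb$ satisfies Hypothesis \ref{hyp} with $H=U_0JU_0^*$, and its associated operator is $(SJS^*)^{-1}$.

\subsection{A converse to the normal form}

Let $\cN_\pm$ be arbitrary Hilbert spaces, and define $\widehat\fH$ and $\widehat J$ by \eqref{hat}. Call a self-adjoint operator $\Theta$ in $\widehat\fH$ \emph{admissible} if $\widehat J\Theta\widehat J=-\Theta$, the set $\cW\oplus0\oplus0$ lies in $\Dom(e^{-\Theta})$, and its image under $e^{-\Theta}$ is dense. In this case put $Yh=e^{-\Theta}(\Lambda^{-1}h,0,0)$ for $h\in\fH$.

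\begin{proposition}
The forms that satisfy Hypothesis \ref{hyp} and have the associated operator $B$ are exactly the forms \eqref{Sform} with $J=\widehat J$ and $S=Y^*$, where $\Theta$ is admissible.
\end{proposition}

\begin{proof}
Let $\Theta$ be admissible. Then $Y$ is bounded by the closed graph theorem, and it is injective with dense range. From $\widehat Je^{-\Theta}=e^\Theta\widehat J$ we get $Y^*\widehat JY=\Lambda^{-1}J_B\Lambda^{-1}=B^{-1}$.

Conversely, take $\Theta$ and $U$ from Theorem \ref{thm:normal}. The set $\cW\oplus0\oplus0$ is $\widehat J$-invariant, and $e^\Theta$ maps it onto the dense set $U^*Z\Dom(B)$. So $\Theta$ is admissible. For $x\in\cD$ we have $\langle Yh,e^\Theta\widehat x\rangle=\langle h,x\rangle$, that is, $Y^*U^*Zx=x$. Hence $S=Z^{-1}U$, and \eqref{Sform} follows from $U^*J_HU=\widehat J$.
\end{proof}

\subsection{Prescribed deficiency indices}

For the rest of the section let $B$ be unbounded both from above and from below. Choose numbers
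\[
1=\beta_0<\alpha_1\le\beta_1<\alpha_2\le\beta_2<\dots,\qquad\alpha_k\to\infty,
\]
and unit vectors $e_k^\pm\in\Ran E_B(\pm[\alpha_k,\beta_k])$. At each step $\alpha_k$ may be taken as large as we please. The vectors
\[
p_k=(e_k^++e_k^-)/\sqrt2,\qquad q_k=(e_k^+-e_k^-)/\sqrt2
\]
are orthonormal. The isometries $P,Q:\ell^2\to\fH$ given by $Pu=\sum u_kp_k$ and $Qu=\sum u_kq_k$ satisfy $J_BP=Q$ and $Q^*P=0$.

\begin{lemma}\label{lem:shear}
Let $N$ be an infinite matrix whose $j$-th row has finite $\ell^2$-norm $\nu_j$. Suppose that the matrix $N+N^*$ defines a bounded operator $\Gamma$ in $\ell^2$, and that $\alpha_j\ge4^j\nu_j^2$ for all $j$. Then
\[
S\xi=\Lambda^{-1}\xi+\sum_j(NQ^*\xi)_j\,\Lambda^{-1}p_j
\]
is a bounded injective operator in $\fH$, and
\begin{equation}\label{SJS}
SJ_BS^*=\Lambda^{-1}(J_B+P\Gamma P^*)\Lambda^{-1}.
\end{equation}
Moreover, $S\xi\in\cW$ if and only if $NQ^*\xi\in\ell^2$, and then $\Lambda S\xi=\xi+PNQ^*\xi$.
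\end{lemma}

\begin{proof}
Since $\|\Lambda^{-1}p_j\|\le\alpha_j^{-1/2}$, the operator $Ku=\sum_j(Nu)_j\Lambda^{-1}p_j$ is bounded from $\ell^2$ to $\fH$, and $S=\Lambda^{-1}+KQ^*$. The last assertion holds because the $p_j$ lie in mutually orthogonal spectral subspaces of $\Lambda$. If $S\xi=0$, then $\xi=-PNQ^*\xi$. This gives $Q^*\xi=0$ and hence $\xi=0$.

As $Q^*J_BQ=0$, we have
\[
SJ_BS^*=B^{-1}+KP^*\Lambda^{-1}+\Lambda^{-1}PK^*.
\]
If $h$ has bounded spectral support with respect to $B$, then $u=P^*\Lambda^{-1}h$ is finitely supported and
\[
2\Re\langle h,KP^*\Lambda^{-1}h\rangle=2\Re\sum_j\overline{u_j}(Nu)_j=\langle u,\Gamma u\rangle.
\]
Such vectors $h$ are dense, which proves \eqref{SJS}.
\end{proof}

\begin{theorem}\label{thm:indices}
Let $B$ be a boundedly invertible self-adjoint operator that is not semibounded, and let $m_\pm\in\{0,1,\dots,\infty\}$. Then $B$ is associated with a form that satisfies Hypothesis \ref{hyp} and has the deficiency indices $n_\pm=m_\pm$.
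\end{theorem}

\begin{proof}
Take a closed densely defined symmetric operator $T$ in an infinite-dimensional separable Hilbert space with $\dim\Ker(T^*\mp\ii)=m_\pm$. Orthonormalizing a countable set that is dense in $\Dom(T)$ for the graph norm, we may assume that the space is $\ell^2$ and that the finitely supported sequences are a core. Then $T$ is given by a Hermitian matrix with rows in $\ell^2$, and $T^*$ is the maximal operator of this matrix.

Apply Lemma \ref{lem:shear} with $N=\ii T$. Here $\Gamma=0$, so $SJ_BS^*=B^{-1}$ and $\Ran S$ is dense. Thus \eqref{Sform} with $J=J_B$ defines a form $\fb$ whose operator is $B$.

A vector $x=S\xi$ lies in $\cD$ exactly when $u=Q^*\xi\in\Dom(T^*)$. In that case
\[
\fb[x]-\fs[x]=\langle\xi,J_B\xi\rangle-\langle\xi+\ii PT^*u,J_B(\xi+\ii PT^*u)\rangle=2\Im\langle u,T^*u\rangle.
\]
By von Neumann's formula \cite{AG}, $\Dom(T^*)$ is the direct sum of $\Dom(T)$ and the two spaces $\Ker(T^*\mp\ii)$, and $\Im\langle u,T^*u\rangle=\|u_+\|^2-\|u_-\|^2$ for the components $u_\pm$ in the latter. The map $x\mapsto u$ takes $\cD$ onto $\Dom(T^*)$. Hence $\fb-\fs$ has $m_+$ positive and $m_-$ negative squares.
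\end{proof}

\begin{example}
Consider the skew-symmetric matrix
\[
(Nu)_k=k(k+1)u_{k+1}-k(k-1)u_{k-1},\quad k\ge1.
\]
For $u_k=1/k$ one has $Nu=(1,0,0,\dots)$. The vector $x=\Lambda^{-1}Qu=S(Qu-p_1)$ belongs to both $\Dom[\fb]$ and $\Dom(|B|^{1/2})$, and
\[
\fb[x]=-2,\qquad\langle |B|^{1/2}x,\sign(B)|B|^{1/2}x\rangle=0.
\]
\end{example}

By Remark \ref{rem:sum}, \eqref{pv} fails along every sequence if an index is non-zero. The next result therefore shows that no growth of the resolvent can be allowed in Theorem \ref{thm:pv}. We will use the identity
\begin{equation}\label{lowpass}
A^{1/2}(I+\ii B/t)^{-1}A^{-1/2}=I-R_tH,
\end{equation}
which follows from \eqref{res} and \eqref{RG}.

\begin{proposition}\label{prop:sharp}
Let $\omega:[1,\infty)\to[1,\infty)$ satisfy $\omega(t)\to\infty$ as $t\to\infty$. For any $m_\pm\in\{0,1,\dots,\infty\}$ there is a form that satisfies Hypothesis \ref{hyp}, has the indices $n_\pm=m_\pm$, and obeys $\|R_t\|\le1+\omega(t)$ for all $t\ge1$.
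\end{proposition}

\begin{proof}
Take $N=\ii T$ as above. Choose an increasing sequence $\alpha_k\ge4^k(1+\nu_k^2)$ so large that
\[
(1+\nu_k)^2\min\{1,t/\alpha_k\}\le2^{-k}\omega(t)\quad\text{for all}\quad t\ge1.
\]
Let $\{e_k^\pm\}$ be an orthonormal basis, let $Be_k^\pm=\pm\alpha_ke_k^\pm$, and construct $\fb$ as in Theorem \ref{thm:indices}. Denote by $E_k$ the projection onto the span of $e_k^+$ and $e_k^-$.

We have $\Lambda E_kS\xi=E_k\xi+(NQ^*\xi)_kp_k$. For $\eta\in\Ran E_k$ we have $S^{-1}\Lambda^{-1}\eta=\eta-PNQ^*\eta$. The $k$-th row and the $k$-th column of $N$ both have norm $\nu_k$, so both maps have norm at most $1+\nu_k$. Consequently,
\[
\|S^{-1}(I+\ii B/t)^{-1}S\|\le\sum_k(1+\nu_k)^2\min\{1,t/\alpha_k\}\le\omega(t).
\]
By \eqref{lowpass} the left side equals $\|I-R_tH\|$. Since $H$ is unitary, the claim follows.
\end{proof}

\subsection{Instability of the domain condition}

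\begin{theorem}\label{thm:unstable}
Let $B$ be a boundedly invertible self-adjoint operator that is not semibounded, and let $0<\epsilon<1$. There is a self-adjoint operator $H'$ with $\|H'-J_B\|\le\epsilon$ such that $B'=\Lambda H'\Lambda$ satisfies $\Dom(|B'|^{1/2})\ne\Dom(\Lambda)$.
\end{theorem}

\begin{proof}
Put $N_{jk}=\ii\epsilon/(\pi(j-k))$ for $j>k$, and $N_{jk}=0$ otherwise. By Hilbert's inequality, $\Gamma=N+N^*$ has norm at most $\epsilon$. Testing on the indicators of $\{1,\dots,n\}$ shows that $N$ is unbounded. By the closed graph theorem, $Nu\notin\ell^2$ for some $u\in\ell^2$.

Choose $\alpha_j\ge4^jj^2\beta_{j-1}$. Then Lemma \ref{lem:shear} applies and gives $\Ran S\not\subset\cW$. Moreover, the series
\[
X=\sum_{j>k}N_{jk}\langle\Lambda q_k,\cdot\,\rangle\Lambda^{-1}p_j
\]
converges absolutely in norm, $X^2=0$, and $S=(I+X)\Lambda^{-1}$.

The operator $H'=J_B-Q\Gamma Q^*$ is the inverse of $J_B+P\Gamma P^*$. By \eqref{SJS},
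\[
(B')^{-1}=(I+X)B^{-1}(I+X)^*.
\]
So the isomorphism $I+X$ of $\fH$ maps $\Dom(B)$ onto $\Dom(B')$. By the Heinz inequality \cite{Heinz}, such an isomorphism maps $\Dom(|B|^{1/2})$ onto $\Dom(|B'|^{1/2})$. Hence $\Dom(|B'|^{1/2})=\Ran S\ne\cW$.
\end{proof}

\begin{remark}\label{rem:off}
The form $\fb'[x,y]=\langle\Lambda x,H'\Lambda y\rangle$ satisfies \eqref{saddle} with $A=|B|$ and $J=J_B$. In fact $\fb'[x,y]=\fa[x,Jy]+\fv[x,y]$, where
\[
\fa[x,y]=\tfrac12\bigl(\fb'[Jx,y]+\fb'[x,Jy]\bigr)
\]
is closed, positive definite, and $J$-invariant, and $\fv$ is off-diagonal with $|\fv[x]|\le\frac{\epsilon}{1-\epsilon}\fa[x]$. Thus Corollary \ref{cor:saddle} covers forms that violate \eqref{stab}, even among off-diagonal perturbations with arbitrarily small relative bound.
\end{remark}

\section{Generic Forms}\label{sec:generic}

Let $\cU$ be the set of bounded and boundedly invertible self-adjoint operators in $\fH$, with the norm topology. As an open subset of a Banach space, it is a Baire space.

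\begin{theorem}\label{thm:generic}
Let $A$ be a uniformly positive self-adjoint operator in a separable Hilbert space $\fH$.
\begin{itemize}
\item[(i)] The operators $H$ for which \eqref{second} holds on $\cD$ form a dense $G_\delta$ subset of $\cU$.
\item[(ii)] If $A^{-1}$ is compact, then for each $H$ in an open dense subset of $\cU$ there is a sequence $t_n\to\infty$ along which \eqref{pv} holds.
\item[(iii)] The operators $H$ for which \eqref{stab} holds and $B$ is not semibounded form a meagre subset of $\cU$.
\end{itemize}
\end{theorem}

To prove density we make suitable sections of $H^{-1}$ invertible. Put $\Pi_t=E_A((0,t])$ and $\Pi_t^\perp=I-\Pi_t$.

\begin{lemma}\label{lem:section}
Assume Hypothesis \ref{hyp}, and let $M=H^{-1}$ and $t,\delta>0$. If $\|\Pi_tM\Pi_tv\|\ge\delta\|\Pi_tv\|$ for all $v\in\fH$, then $\|R_t\|$ is bounded by a constant that depends only on $\delta$ and on an upper bound for $\|M\|$.
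\end{lemma}

\begin{proof}
Let $f=(H-\ii tG)u$, $v=Hu$, and $\rho=(\|u\|\,\|f\|)^{1/2}$. We have $\Pi_t\le tG$ and $(tG)^2\Pi_t^\perp\le tG$. Hence \eqref{imag} gives
\[
\|\Pi_tu\|\le\rho,\qquad\|\Pi_t^\perp v\|\le\|f\|+\|tG\Pi_t^\perp u\|\le\|f\|+\rho.
\]
Since $u=Mv$, we also have $\delta\|\Pi_tv\|\le\|\Pi_tu\|+\|M\|\,\|\Pi_t^\perp v\|$. Together these estimates give $\|u\|\le c(\|f\|+\rho)$, with $c$ depending only on $\delta$ and the bound for $\|M\|$. Thus $\|u\|\le(2c+c^2)\|f\|$.
\end{proof}

We also need quasicentral approximate units \cite{Arveson}: given finitely many bounded operators in a separable Hilbert space, there is a sequence of finite rank operators $0\le\chi\le I$ that tends strongly to $I$ and whose commutators with the given operators tend to zero in norm.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\emph{Step 1. The set in \textup{(i)} is a $G_\delta$.}
By Lemma \ref{lem:perp}, the orthogonal complement of $\iota\Dom(B)+\cJ\iota\Dom(B)$ is $\cJ\iota\cD\cap\iota\cD=\iota(\cN_+\oplus\cN_-)$. So $n_\pm=0$ exactly when the operator
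\[
(h,h')\mapsto\iota B^{-1}h+\cJ\iota B^{-1}h'
\]
has dense range. With $C=B^{-1}=G^{1/2}H^{-1}G^{1/2}$, this operator is the matrix
\[
\begin{pmatrix}J_H|H|^{-1/2}G^{1/2}&|H|^{-1/2}G^{1/2}\\ \sign(C)|C|^{1/2}&-|C|^{1/2}\end{pmatrix},
\]
which depends norm continuously on $H$. The distance from a fixed vector to its range is an upper semicontinuous function of $H$, so the zero set of this distance is a $G_\delta$. It remains to intersect over a countable dense set of vectors.

\emph{Step 2. An approximate intertwining property.}
Fix $H_0\in\cU$ and $0<\epsilon\le\frac14\|H_0\|^{-1}$, and put
\[
M_0=H_0^{-1},\qquad\cM=\{M=M^*\,|\,\|M-M_0\|\le2\epsilon\}.
\]
Every $M\in\cM$ satisfies $|M|\ge2\epsilon$. For density it suffices to find $M\in\cM$ such that $H=M^{-1}$ has the required property.

For $M\in\cM$ let $C=G^{1/2}MG^{1/2}$ and $B=C^{-1}$, and define
\begin{align*}
V_t(M)&=A^{1/2}(I+\ii B/t)^{-1}=MG^{1/2}(C+\ii/t)^{-1},\\
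W_t(M)&=|B|^{1/2}(I+\ii B/t)^{-1}=\sign(C)|C|^{1/2}(C+\ii/t)^{-1}.
\end{align*}
For fixed $t>0$, the Weierstrass theorem shows that both are limits, uniformly on $\cM$, of non-commutative polynomials in $M$ and $G^{1/2}$. Hence there is $\eta(t)>0$ with the following property. If $M,M'\in\cM$, $\|\chi\|\le1$, and
\[
\|G^{1/2}\chi-\chi G^{1/2}\|\le\eta(t),\qquad\|M\chi-\chi M'\|\le\eta(t),
\]
then
\begin{equation}\label{intertwine}
\|V_t(M)\chi-\chi V_t(M')\|\le1,\qquad\|W_t(M)\chi-\chi W_t(M')\|\le1.
\end{equation}

\emph{Step 3. Construction of the perturbation.}
We construct finite rank orthogonal projections $0=P_0\le P_1\le\dots$ and operators $M_n\in\cM$ with $M_n-M_0=P_n(M_n-M_0)P_n$. Suppose that $P_{n-1}$ and $M_{n-1}$ have been chosen. Put
\[
Y_t=\Pi_tM_{n-1}\Pi_t,\qquad D_t=2\epsilon E_{Y_t}([-\epsilon,\epsilon]).
\]
Then $D_t$ commutes with $\Pi_t$, and $|Y_t+D_t|\ge\epsilon$.

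As $t\to\infty$, $Y_t\to M_{n-1}$ strongly. So $g(Y_t)\to g(M_{n-1})=0$ strongly for every continuous function $g$ supported in $(-2\epsilon,2\epsilon)$. It follows that $D_t\to0$ strongly. Choose $t_n\ge n$ with $\|D_{t_n}P_{n-1}\|\le\epsilon/4$, and set
\[
D=P_{n-1}^\perp D_{t_n}P_{n-1}^\perp,\qquad\widetilde M_n=M_{n-1}+D.
\]
The operators $M_{n-1}-M_0$ and $D$ act in orthogonal subspaces, so $\widetilde M_n\in\cM$. Since $\|D-D_{t_n}\|\le\epsilon/2$,
\begin{equation}\label{sect}
\|\Pi_{t_n}\widetilde M_n\Pi_{t_n}v\|\ge\tfrac\epsilon2\|\Pi_{t_n}v\|,\quad v\in\fH.
\end{equation}
Lemma \ref{lem:section} and \eqref{lowpass} now give
\begin{equation}\label{Vbound}
\|V_{t_n}(\widetilde M_n)x\|\le c\|A^{1/2}x\|,\quad x\in\cV,
\end{equation}
with $c$ independent of $n$.

Next choose a finite rank operator $0\le\chi_n\le I$ whose commutators with $G^{1/2}$ and $\widetilde M_n$ have norm at most $\eta(t_n)$. We also require that it moves each of the first $n$ terms of a fixed dense sequence in $\fH$ by at most $1/n$. Let $P_n$ be a finite rank orthogonal projection whose range contains the ranges of $P_{n-1}$, $\chi_n$, and $D\chi_n$. If $A^{-1}$ is compact, we require in addition that $P_n\ge\Pi_{t_n}$. Finally, put $M_n=M_{n-1}+P_nDP_n$.

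The increments $M_n-M_{n-1}$ have norm at most $2\epsilon$ and act in the mutually orthogonal subspaces $\Ran(P_n-P_{n-1})$. Hence $M_n\in\cM$, and $M_n$ converges strongly to some $M\in\cM$. By construction,
\begin{equation}\label{agree}
M\chi_n=M_n\chi_n=\widetilde M_n\chi_n,\quad\text{and so}\quad\chi_nM=\chi_n\widetilde M_n.
\end{equation}

\emph{Step 4. Proof of \textup{(i)} and \textup{(ii)}.}
Let $B$ correspond to $H=M^{-1}$. For $x\in\cD$ put
\[
x_n=(I+\ii B/t_n)^{-1}\chi_nx\in\Dom(B).
\]
Then $x_n\to x$ in $\fH$. By \eqref{agree}, the estimates \eqref{intertwine} apply to $\chi_n$ both with $M'=\widetilde M_n$ and with $M'=M$. Using \eqref{Vbound}, we obtain
\begin{align*}
\|A^{1/2}x_n\|&\le\|V_{t_n}(\widetilde M_n)x\|+\|x\|\le c\|A^{1/2}x\|+\|x\|,\\
\||B|^{1/2}x_n\|&\le\|W_{t_n}(M)x\|+\|x\|\le\||B|^{1/2}x\|+\|x\|.
\end{align*}
Thus $(x_n)$ is bounded in $\cD$ and converges weakly to $x$ there. It follows that $x\in\cD_0$, and Corollary \ref{cor:equiv} completes the proof of (i).

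If $A^{-1}$ is compact, then $\Pi_{t_n}M\Pi_{t_n}=\Pi_{t_n}\widetilde M_n\Pi_{t_n}$. By \eqref{sect} and Lemma \ref{lem:section}, $\sup_n\|R_{t_n}\|<\infty$. So the set of $H$ with $\liminf_{t\to\infty}\|R_t\|<\infty$ is dense. A Neumann series shows that it is open, and Theorem \ref{thm:pv} gives (ii).

\emph{Step 5. Proof of \textup{(iii)}.}
The sets $\cS_n=\{H\in\cU\,|\,G\le n|B^{-1}|\}$ are closed in $\cU$. By the closed graph theorem, their union consists of those $H$ for which $\cV\subset\cW$. By Theorem \ref{thm:normal}, this inclusion is equivalent to \eqref{stab}.

Let $H\in\cS_n$, and suppose that $B$ is not semibounded. Then $L=\Lambda A^{-1/2}$ is an isomorphism, and $H=L^*J_BL$ by \eqref{second}. With $H'$ from Theorem \ref{thm:unstable}, the operator $L^*H'L\in\cU$ generates $B'$ and violates \eqref{stab}. It can be taken arbitrarily close to $H$. So $H$ lies on the boundary of $\cS_n$, and the boundary of a closed set is nowhere dense.
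\end{proof}

\begin{remark}
Let $A^{-1}$ be compact, and consider the open set of those $H\in\cU$ whose positive and negative spectral subspaces are both infinite-dimensional. There $B$ has infinitely many eigenvalues of each sign and is never semibounded. Hence \eqref{stab} holds only on a meagre part of this set, while \eqref{pv} holds on an open dense part. The sequence $t_n$ depends on $H$. We do not know whether the full limit $t\to\infty$ can be taken for a dense set of $H$, nor whether the compactness assumption in (ii) is needed.
\end{remark}

\end{document}
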